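\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{slanted}{4mm}{4mm}{\slshape}{}{\bfseries}{.}{.5em}{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Var{{\rm Var}}
\def\HS{{\rm HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Normal approximation via the Gaussian kernel]
{NORMAL APPROXIMATION FOR WEIGHTED SUMS\\ VIA THE GAUSSIAN KERNEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $(\log n)/n$ bound of Bobkov, Chistyakov and
G\"otze for the average Kolmogorov distance between weighted sums of dependent
summands and the normal law. It rests on Esseen's smoothing inequality and a
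Taylor expansion of the Gaussian kernel, and uses no concentration of measure.
The argument works under weaker moment conditions, and a short supplement
removes the symmetry hypothesis from the original theorem.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Consider a random vector $X=(X_1,\dots,X_n)$ in $\R^n$, $n\geq2$, which is
isotropic: $\E X_i=0$ and $\E X_iX_j=\delta_{ij}$. Every point $\theta$ of the
unit sphere $S^{n-1}$ gives a weighted sum
$$
S_\theta=\ip{X}{\theta}=\theta_1X_1+\dots+\theta_nX_n
$$
with mean zero and variance one. We compare its distribution function
$F_\theta$ with the standard normal one by means of the Kolmogorov distance
$$
\rho(F_\theta,\Phi)=\sup_x|F_\theta(x)-\Phi(x)|.
$$
The symbol $\E_\theta$ stands for the average over the uniform probability
measure on $S^{n-1}$, and $c$ for a positive absolute constant, not
necessarily the same at each occurrence.

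For independent summands with equal coefficients, the Berry--Esseen rate
$1/\sqrt n$ is in general the best possible. Klartag and Sodin \cite{KS}
discovered that typical coefficients do much better: if the $X_k$ are
independent with bounded fourth moments, then $\E_\theta\,\rho(F_\theta,\Phi)$
is $O(1/n)$. Bobkov, Chistyakov and G\"otze \cite{BCG} carried this over to
dependent summands at the cost of a logarithm. Their hypothesis is the second
order correlation condition
\begin{equation}\label{corr}
\Var\bigg(\sum_{i,j=1}^n q_{ij}X_iX_j\bigg)\leq\Lambda\sum_{i,j=1}^n q_{ij}^2,
\qquad q_{ij}\in\R,
\end{equation}
and their main result is the following, to which we add a numerical constant.

\begin{theorem}\label{main}
If $X$ is isotropic, has the same distribution as $-X$, and satisfies
\eqref{corr}, then
\begin{equation}\label{mainbound}
\E_\theta\,\rho(F_\theta,\Phi)\leq\frac{c\log n}{n}\,\Lambda .
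\end{equation}
One may take $c=150$.
\end{theorem}

The proof in \cite{BCG} passes through the mean distribution function
$F=\E_\theta F_\theta$ and draws on three earlier papers. It needs second order
concentration on the sphere \cite{BCG1}, a Berry--Esseen-type bound for
$\E_\theta\,\rho(F_\theta,F)$ based on small ball estimates and the decay of
Bessel functions \cite{BCG3}, and a separate theorem on $\rho(F,\Phi)$
\cite{BCG2}. The purpose of this note is to give a proof which needs none of
them. The only result quoted is Esseen's smoothing inequality.

The proof involves $\Lambda$ only through the functionals
$$
M_4=\sup_{\theta\in S^{n-1}}(\E S_\theta^4)^{1/4},\qquad
\sigma_4^2=\frac1n\,\Var(|X|^2),
$$
and it yields a stronger statement.

\begin{theorem}\label{strong}
If $X$ is isotropic, has the same distribution as $-X$, and $\E|X|^4<\infty$,
then
$$
\E_\theta\,\rho(F_\theta,\Phi)\leq\frac{43\log n}{n}\,(M_4^2+\sigma_4^2).
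$$
\end{theorem}

The idea is to write $\theta=Z/|Z|$ with a standard normal vector $Z$. The
integral in Esseen's inequality is taken with respect to $dt/t$, so the factor
$|Z|$ can be absorbed into $t$. The mean square error of the characteristic
function then becomes the integral of a Gaussian kernel against
$\nu\otimes\nu$, where $\nu$ is the law of $X$ minus the law of $Z$. As in
Klartag's recent treatment of log-concave distributions \cite{K}, we use the
fact that $\nu$ annihilates quadratic polynomials. Since the Gaussian kernel
factorizes, what is left of it after this cancellation has a simple pointwise
bound, the same at all frequencies.

The same expansion also covers non-symmetric distributions.

\begin{theorem}\label{nonsym}
With a suitable absolute constant $c$, the bound \eqref{mainbound} holds for
every isotropic random vector satisfying \eqref{corr}.
\end{theorem}

Section 2 contains two moment estimates, and Section 3 the bound for
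characteristic functions. Theorems \ref{main} and \ref{strong} are deduced in
Section 4. Section 5, on which they do not depend, proves Theorem
\ref{nonsym}. Earlier work and the sources of the ideas are discussed in
Section 6.

\section{{\bf Moment Functionals and the Angle between Independent Copies}}

From now on $X$ is isotropic with $\E|X|^4<\infty$, and
$$
A=M_4^2+\sigma_4^2 .
$$
Note that $A\geq M_4^2\geq1$. We first relate $A$ to $\Lambda$, repeating the
short argument of \cite[Section 2]{BCG}.

\begin{proposition}\label{compare}
Under \eqref{corr}, we have $\Lambda\geq\frac12$ and
$A\leq(1+\sqrt6)\,\Lambda$.
\end{proposition}

\noindent{\bf Proof.}
The choices $q_{ij}=\theta_i\theta_j$ and $q_{ij}=\delta_{ij}$ give
$M_4^4\leq1+\Lambda$ and $\sigma_4^2\leq\Lambda$. Since
$\Var(X_iX_j)\leq\Lambda$ for all $i,j$, summation gives
$n^2\Lambda\geq\E|X|^4-n\geq n^2-n$. Hence $\Lambda\geq\frac12$, and then
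$1+\Lambda\leq6\Lambda^2$. \qed

\vskip3mm
With a pair of points $x,y\in\R^n$ we associate the numbers
\begin{equation}\label{abxi}
a=\frac{|x|^2}{n},\qquad b=\frac{|y|^2}{n},\qquad
\xi=\frac{\ip xy}{|x|\,|y|},\qquad w=\frac{\ip xy}{n}=\xi\sqrt{ab},
\end{equation}
where $\xi=0$ if $x=0$ or $y=0$. Under the sign $\E$, they are evaluated at
$(X,Y)$, where $Y$ is an independent copy of $X$. Thus $a$ and $b$ are
independent, and $\E(a-1)^2=\sigma_4^2/n$.

\begin{proposition}\label{angle}
We have
$$
\E\,a^2\xi^4\leq\frac{M_4^4}{n^2},\qquad
\E\,\xi^4\leq\frac{8M_4^4+16\,\sigma_4^4}{n^2}.
$$
\end{proposition}

\noindent{\bf Proof.}
For $Y\neq0$ we have $a^2\xi^4=n^{-2}\ip{X}{Y/|Y|}^4$, so the first bound
follows by conditioning on $Y$. For the second, take expectations in
$$
\xi^4\leq4a^2\xi^4+4b^2\xi^4+1_{\{a<1/2\}}\,1_{\{b<1/2\}}
$$
and use Chebyshev's inequality $\P\{a<1/2\}\leq4\sigma_4^2/n$. \qed

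\section{{\bf Characteristic Functions at a Gaussian Point}}

Let $Z$ be a standard normal vector in $\R^n$, and write $\E_Z$ for the
expectation over $Z$. Denote by $\mu$ and $\gamma$ the laws of $X$ and $Z$, and
put $\nu=\mu-\gamma$. The function to be estimated is
$$
\Delta(z)=\int e^{i\ip xz}\,d\nu(x)=\E\,e^{i\ip Xz}-e^{-|z|^2/2},
\qquad z\in\R^n .
$$
Given $\tau>0$, we need the first two Taylor remainders of $e^{-\tau a}$ at the
point $a=1$,
$$
h(a)=e^{-\tau a}-e^{-\tau},\qquad
g(a)=e^{-\tau a}-e^{-\tau}+\tau e^{-\tau}(a-1).
$$
They admit bounds which do not depend on $\tau$.

\begin{lemma}\label{taylor}
For all $a\geq0$, we have $0\leq g(a)\leq(a-1)^2$ and
$\tau a\,|h(a)|\leq|a-1|$.
\end{lemma}

\noindent{\bf Proof.}
By Taylor's formula,
$$
0\leq g(a)=(a-1)^2\int_0^1\tau^2s\,e^{-\tau(s+(1-s)a)}\,ds
\leq(a-1)^2\int_0^\infty\tau^2s\,e^{-\tau s}\,ds=(a-1)^2 .
$$
Since $\tau^2e^{-\tau s}\leq s^{-2}$ for $s>0$, we also have, for $a>0$,
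$$
\tau\,|h(a)|=\Big|\int_1^a\tau^2e^{-\tau s}\,ds\Big|
\leq\Big|\int_1^a\frac{ds}{s^2}\Big|=\frac{|a-1|}{a}.
$$
For $a=0$ the second claim is trivial. \qed

\begin{proposition}\label{key}
For every $t>0$,
$$
\E_Z\big({\rm Re}\,\Delta(tZ)\big)^2\leq\Big(\frac{17A}{n}\Big)^2 .
$$
\end{proposition}

\noindent{\bf Proof.}
Put $\tau=nt^2/2$. In the notation \eqref{abxi},
$$
\E_Z\cos\ip{x}{tZ}\cos\ip{y}{tZ}
=\frac{e^{-t^2|x-y|^2/2}+e^{-t^2|x+y|^2/2}}{2}
=e^{-\tau(a+b)}\cosh(2\tau w).
$$
Separating the first two terms of the power series of $\cosh$, we get
\begin{equation}\label{kernel}
\E_Z\big({\rm Re}\,\Delta(tZ)\big)^2
=\iint\big[\,e^{-\tau a}e^{-\tau b}+2\tau^2e^{-\tau a}e^{-\tau b}\,w^2+R\,\big]
\,d\nu(x)\,d\nu(y).
\end{equation}
Here, because $|\xi|\leq1$ and $2\sqrt{ab}\leq a+b$,
\begin{equation}\label{tail}
|R|\leq e^{-\tau(a+b)}\sum_{k\geq4}\frac{(2\tau\sqrt{ab}\,)^k\,|\xi|^k}{k!}
\leq\xi^4 .
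\end{equation}

Both $\mu$ and $\gamma$ are isotropic, so the functions $1$, $a$ and $w^2$ of
the variable $x$ have $\nu$-integral zero, for any fixed $y$. Hence
$e^{-\tau a}$ may be replaced by $g(a)$ in the first term of \eqref{kernel},
and by $h(a)$ in the second. The same then applies to $e^{-\tau b}$. (All these
integrands are bounded by a multiple of $(1+a)(1+b)$, which justifies Fubini's
theorem.) Recalling that $w^2=ab\,\xi^2$, we see from Lemma \ref{taylor} and
\eqref{tail} that the new integrand satisfies
\begin{equation}\label{square}
\big|\,g(a)g(b)+2\tau^2h(a)h(b)\,w^2+R\,\big|
\leq\big(|a-1|\,|b-1|+\xi^2\big)^2 .
\end{equation}

Finally, $|\nu|\leq2\bar\mu$, where $\bar\mu=\frac12(\mu+\gamma)$ is again an
isotropic probability measure. Its functionals satisfy
$$
\sigma_4^2(\bar\mu)=\tfrac12\,(\sigma_4^2+2)\leq A,\qquad
M_4^4(\bar\mu)\leq\tfrac12\,(M_4^4+3)\leq2A^2 .
$$
By \eqref{square} and Proposition \ref{angle} applied to $\bar\mu$, the
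integral in \eqref{kernel} is at most
$$
8\iint\big[(a-1)^2(b-1)^2+\xi^4\big]\,d\bar\mu(x)\,d\bar\mu(y)
\leq\frac{8\,(A^2+32A^2)}{n^2}\leq\Big(\frac{17A}{n}\Big)^2 . \qquad\qed
$$

\section{{\bf Proof of Theorems \ref{main} and \ref{strong}}}

We use Esseen's smoothing inequality in the following form. It is
\cite[Chapter XVI, \S3, Lemma 2]{F}, with the constants $2/\pi$ and
$24/(\pi\sqrt{2\pi})$ rounded up.

\begin{lemma}\label{esseen}
If a distribution function $G$ has mean zero and characteristic function $f$,
then, for all $T>0$,
$$
\rho(G,\Phi)\leq\int_0^T|f(s)-e^{-s^2/2}|\,\frac{ds}{s}+\frac4T .
$$
\end{lemma}

\noindent{\bf Proof of Theorems \ref{main} and \ref{strong}.}
The point $\theta=Z/|Z|$ is uniformly distributed on the sphere. Apply Lemma
\ref{esseen} to $G=F_\theta$ with $T=n|Z|$, and substitute $s=t|Z|$. This gives
$$
\rho(F_\theta,\Phi)\leq\int_0^n|\Delta(tZ)|\,\frac{dt}{t}+\frac{4}{n|Z|}.
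$$
We now average over $Z$. For the last term,
$\E_Z|Z|^{-1}\leq\E_Z(Z_1^2+Z_2^2)^{-1/2}=\sqrt{\pi/2}$. By isotropy, both
characteristic functions in $\Delta(z)$ are within $|z|^2/2$ of $1$. Hence
$\E_Z|\Delta(tZ)|\leq nt^2$, and the interval $0<t<1/n$ contributes at most
$1/(2n)$. On the remaining interval $1/n\leq t\leq n$, the measure $dt/t$ has
mass $2\log n$. Thus
\begin{equation}\label{reduction}
\E_\theta\,\rho(F_\theta,\Phi)\leq\frac6n+2\log n\ \sup_{t>0}\,\E_Z|\Delta(tZ)|.
\end{equation}

If $X$ is symmetric, then $\Delta$ is real, and the supremum is at most $17A/n$
by Proposition \ref{key}. As $6\leq9A\log n$, Theorem \ref{strong} follows.
By Proposition \ref{compare} it implies Theorem \ref{main}, since
$43\,(1+\sqrt6)<150$. \qed

\begin{remark}
Theorem \ref{strong} is strictly stronger than Theorem \ref{main}. Let $n=2m$,
let $Z'$ be standard normal in $\R^m$, and let an independent fair coin decide
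whether $X=(\sqrt2\,Z',0)$ or $X=(0,\sqrt2\,Z')$. Then $M_4^4=6$ and
$\sigma_4^2=4$. However, $\Lambda\geq n$, because the quadratic form
$\sum_{i\leq m}X_i^2-\sum_{i>m}X_i^2$ has variance $\E|X|^4\geq n^2$.
\end{remark}

\section{{\bf The Non-symmetric Case}}

Symmetry was not used in Proposition \ref{key} or in \eqref{reduction}. In view
of Proposition \ref{compare}, Theorem \ref{nonsym} is therefore a consequence
of the next bound.

\begin{proposition}
Under \eqref{corr}, for every $t>0$,
$$
\E_Z\big({\rm Im}\,\Delta(tZ)\big)^2\leq\frac{c\,(A^2+\Lambda)}{n^2}.
$$
\end{proposition}

\noindent{\bf Proof.}
The measure $\gamma$ does not contribute to the imaginary part. With sines in
place of cosines and $\tau=nt^2/2$, the computation leading to
\eqref{kernel}--\eqref{tail} gives
\begin{equation}\label{odd}
\E_Z\big({\rm Im}\,\Delta(tZ)\big)^2=\E\,e^{-\tau(a+b)}\sinh(2\tau w)
\leq2\,|v|^2+\frac43\,\|H\|_{\HS}^2+\E\,\xi^4,
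\end{equation}
where
$$
v=(\tau/n)^{1/2}\,\E\,e^{-\tau a}X,\qquad
H=(\tau/n)^{3/2}\,\E\,e^{-\tau a}X^{\otimes3},
$$
and $\|\cdot\|_{\HS}^2$ is the sum of the squared entries. The last term in
\eqref{odd} is covered by Proposition \ref{angle}. For $0<p\leq\frac32$ we have
$\tau^{p+1}e^{-\tau s}\leq s^{-p-1}$, so integration as in Lemma \ref{taylor}
yields $(\tau a)^p\,|h(a)|\leq|a^p-1|/p$. In particular,
\begin{equation}\label{half}
(\tau a)^{1/2}\,|h(a)|\leq2\,|a-1|,\qquad
(\tau a)^{3/2}\,|h(a)|\leq|a-1|\,(1+\sqrt a).
\end{equation}

{\it The linear term.} Since $\E X=0$, we may replace $e^{-\tau a}$ by $h(a)$
in the definition of $v$. Fix $\theta\in S^{n-1}$ and put
$\eta=|S_\theta|/|X|\leq1$, with $\eta=0$ when $X=0$. Then
$$
\eta\leq\eta\sqrt a+|1-\sqrt a|\leq\frac{|S_\theta|}{\sqrt n}+|a-1|.
$$
By \eqref{half} and Cauchy's inequality,
$$
|\ip v\theta|\leq2\,\E\,|a-1|\,\eta\leq\frac{2\,(\sigma_4+\sigma_4^2)}{n}.
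$$
Hence $|v|\leq4A/n$.

{\it The cubic term.} Write $H=H_0+H_1$ according to
$e^{-\tau a}=e^{-\tau}+h(a)$. By \eqref{corr}, the matrices
$Q_k=\E\,X_k\,X\otimes X$ satisfy
$$
\|Q_k\|_{\HS}^2={\rm cov}\big(X_k,\ip{Q_kX}{X}\big)\leq\sqrt\Lambda\,\|Q_k\|_{\HS}.
$$
Therefore $\|\E X^{\otimes3}\|_{\HS}^2\leq n\Lambda$, and
$\|H_0\|_{\HS}^2\leq\Lambda/n^2$ because $\tau^{3/2}e^{-\tau}\leq1$. Next, we
use \eqref{half}, Cauchy's inequality, and the bound
$(1+\sqrt a)^2(1+\sqrt b)^2\leq4\,(2+a^2+b^2)$ to get
\begin{align*}
\|H_1\|_{\HS}^2=\tau^3\,\E\,h(a)h(b)\,w^3
&\leq\E\,|a-1|\,|b-1|\,(1+\sqrt a)(1+\sqrt b)\,|\xi|^3\\
&\leq\frac{\sigma_4^2}{n}\,\big(8\,\E\,(1+a^2)\,\xi^4\big)^{1/2}.
\end{align*}
By Proposition \ref{angle}, this is at most $cA^2/n^2$. Inserting these
estimates in \eqref{odd} completes the proof. \qed

\section{{\bf Historical Remarks}}

We close by indicating what has been borrowed and how the results compare with
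earlier ones. A systematic account of the subject is given in \cite{Book}.

\vskip3mm
{\bf 6.1. Gaussian coefficients and kernel expansions.}
The study of typical weighted sums of dependent variables begins with Sudakov
\cite{Su}. Gaussian coefficients were used by Nagaev \cite{N} and von
Weizs\"acker \cite{W}. Computing the second moment of a random characteristic
function through an independent copy of $X$ is a classical device, cf.
\cite{DF}, \cite{BCG3}. In statistics, $\E_Z|\Delta(tZ)|^2$ is the quantity
behind the BHEP test of normality, also known as a squared maximum mean
discrepancy \cite{R}, and the power series expansion of its kernel is standard.
The squared Chebyshev bound in Proposition \ref{angle} is used in a similar way
in \cite[Lemma 4.3]{BCG5}.

The closest arguments are those of \cite{BCG5}, \cite{H} and \cite{K}. In
\cite{BCG5}, average distances are expanded in powers of $\ip XY$ when
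$|X|^2=n$ a.s. Hu \cite{H} obtains the rate $1/n$ for the Kantorovich distance
in the log-concave case by expanding a spherical kernel in $\ip xy$. Our
estimate of $\E X^{\otimes3}$ in Section 5 can be found there as well.

Klartag \cite{K} obtains the rate $1/n$ for the Kolmogorov distance, again for
log-concave $X$. He integrates the kernels $|x-y|^{\pm1}$ against
$\nu\otimes\nu$, expands them in powers of $|x-y|^2/(2n)-1$, and cancels the
low order terms by isotropy. The same cancellation is at work in Proposition
\ref{key}. His remainder terms involve moments of $|X-Y|$ of order eight and of
negative order. Log-concavity controls these, but under \eqref{corr} they may
be infinite. The point of the present proof is the inequality \eqref{square}.
Its right-hand side is only quadratic in each of $a$ and $b$, has no
singularity, and does not depend on $t$.

\vskip3mm
{\bf 6.2. Earlier forms of Theorems \ref{strong} and \ref{nonsym}.}
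Bounded $M_4$ and $\sigma_4$ were known to give the rate $1/\sqrt n$, without
any symmetry \cite{BCG3}. In the case $\sigma_4=0$, Theorem \ref{strong}
follows, up to the constant, from \cite[Theorem 1.1]{BCG5}. For non-symmetric
$X$, the bound \eqref{mainbound} was proved in \cite{BCG4} with the additional
term
$$
\Big(\frac{\log n}{n}\Big)^{1/4}
\bigg(\E\,\frac{\ip XY}{\sqrt{|X|^2+|Y|^2}}\bigg)^{1/2},
$$
which was then estimated by means of a Poincar\'e inequality for $X$. Theorem
\ref{nonsym} shows that this term is not needed when $X$ has mean zero. We are
not aware of earlier statements of Theorems \ref{strong} and \ref{nonsym} in
the present generality. Our argument does not decide whether the logarithm in
\eqref{mainbound} is necessary.

\end{document}
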